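\documentclass[oneside,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cont}{\mathfrak c}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\pp}{{\perp\perp}}
\newcommand{\gen}[1]{\langle #1\rangle}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

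\title{Maximal $d$-spectra of archimedean $\ell$-groups and Riesz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact Hausdorff space, and indeed every realcompact space, is the maximal $d$-spectrum of an archimedean Riesz space. When a unit is required, the class of spaces obtained depends on the scalars and on set theory. Archimedean $\ell$-groups with a unit realize all compact Hausdorff spaces of weight at most $\aleph_1$, but not all compact Hausdorff spaces. Whether they realize all those of weight $\aleph_2$ is independent of ZFC, and they realize all separable ones iff the Continuum Hypothesis holds. A separable space is realized by an archimedean Riesz space with a unit iff it is a Stone space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Huijsmans and de Pagter \cite{HdP} showed that the maximal $d$-ideals of an archimedean Riesz space with a weak unit form a compact Hausdorff space, and Bhattacharjee and McGovern \cite{BM} extended this to archimedean $\ell$-groups. By means of the $d$-nucleus of Mart\'inez and Zenk \cite{MZ}, the construction was carried over to arithmetic frames in \cite{Bha}. Bezhanishvili, Bhattacharjee, and Melzer \cite{BBM} proved that in this generality the maximal $d$-spectrum need not be Hausdorff. They asked which spaces are maximal $d$-spectra, and in particular whether all compact Hausdorff spaces are. Compact quasi $F$-spaces can be realized by \cite{HVW}, and locally Stone spaces by \cite{BBMM}. The latter paper also realizes all locally compact Hausdorff spaces, but only after replacing $d$ by a more general nucleus on continuous frames. For $d$ itself, these results do not cover the unit interval.

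We take up the realization problem in the setting it came from, where the frame has to be the frame of ideals of an archimedean $\ell$-group or Riesz space. Write $\cont=2^{\aleph_0}$. We obtain the following.
\begin{enumerate}
\item Every realcompact space and every locally compact Hausdorff space is the maximal $d$-spectrum of an archimedean Riesz space (Theorem~\ref{thm:realcompact}). This does not extend to all Tychonoff spaces (Example~\ref{ex:tychonoff}).
\item Every compact Hausdorff space of weight at most $\aleph_1$ is the maximal $d$-spectrum of an archimedean $\ell$-group with a strong unit (Theorem~\ref{thm:aleph1}). So is every compact Hausdorff space of weight less than $\covM$, the covering number of the meager ideal (Theorem~\ref{thm:martinez}).
\item Some compact Hausdorff space of weight $\max\{\aleph_2,\cont\}$ is not the maximal $d$-spectrum of any archimedean $\ell$-group with a weak unit (Theorem~\ref{thm:threshold}). Hence the first statement of (2) becomes independent of ZFC when $\aleph_1$ is replaced by $\aleph_2$.
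\item Among compact Hausdorff spaces of cellularity less than $\cont$, archimedean Riesz spaces with a weak unit realize exactly the Stone spaces (Theorem~\ref{thm:riesz}). Thus one can neither require a unit in (1) nor real scalars in (2).
\end{enumerate}
The two constructions behind (2) give more than is stated there. The first produces a uniformly dense B\'ezout subring of $C(X)$, whereas $C(X)$ itself is B\'ezout only when $X$ is an $F$-space \cite{GH}. The second produces an $\ell$-group all of whose ideals are $d$-ideals, and settles the metrizable case of a question of Bhattacharjee, Hager, McGovern, and Wynne \cite[Question~5.5]{BHMW}.

The closest topological precedents come from the theory of Wallman compactifications. Bandt \cite{Ban} proved that Hausdorff compactifications of weight at most $\aleph_1$ are of Wallman type, while Solomon \cite{Sol} and Ul'yanov \cite{Uly} found compact Hausdorff spaces that are not regular Wallman. We show that the maximal $d$-spectrum of an archimedean $\ell$-group with a weak unit is regular Wallman, so their spaces cannot be realized with a unit either. The space in (3) is regular Wallman, and so exhibits a further obstruction. A similar change of behavior between $\aleph_1$ and $\aleph_2$ is known for prime spectra of $\ell$-groups \cite{Weh,PW}.

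Section~\ref{sec:prelim} collects the facts about maximal $d$-ideals that we need. In Section~\ref{sec:riesz}, we show that the maximal spectrum of any dense inductive nucleus on the ideals of a Riesz space is the maximal $d$-spectrum of an archimedean Riesz space, and deduce (1). Sections~\ref{sec:aleph1} and~\ref{sec:martinez} contain the two constructions for (2). Section~\ref{sec:obstructions} is devoted to (3), (4), and their set-theoretic consequences, and ends with some open problems.

\section{Maximal $d$-spectra of $\ell$-groups}\label{sec:prelim}

We work in ZFC and refer to \cite{Dar} for the basic theory of $\ell$-groups. All $\ell$-groups are abelian, and a \emph{Riesz space} is a real vector lattice. An \emph{ideal} of an $\ell$-group $G$ is a convex $\ell$-subgroup. The ideals form an arithmetic frame $L(G)$, whose compact elements are the principal ideals $\gen g$. A proper ideal $P$ is a prime element of $L(G)$ iff $G/P$ is totally ordered, and then the ideals containing $P$ form a chain. Onto homomorphisms send ideals to ideals.

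For $g\in G$, let $g^\perp=\{h\mid |g|\wedge|h|=0\}$, and let $g^\pp$ be the set of elements disjoint from every element of $g^\perp$. An element $u\ge0$ is a \emph{weak unit} if $u^\perp=0$, and a \emph{strong unit} if $\gen u=G$. Thus $G$ has a weak unit iff $L(G)$ has a unit in the sense of \cite{BBM}.

\begin{definition}
Let $G$ be an $\ell$-group.
\begin{enumerate}
\item A nucleus $j$ on $L(G)$ is \emph{dense} if $j0=0$, and \emph{inductive} if $jI=\bigcup_{g\in I}j\gen g$ for each ideal $I$. Its fixpoints are the \emph{$j$-ideals}.
\item $\Max_jG$ is the set of maximal proper $j$-ideals, with the topology generated by the sets $U(g)=\{M\mid g\notin M\}$. If $j$ is the identity, we write $\Max G$.
\item The \emph{$d$-nucleus} is given by $dI=\bigcup_{g\in I}g^\pp$, and $\Max_dG$ is the \emph{maximal $d$-spectrum} of $G$.
\end{enumerate}
\end{definition}

By \cite[Sec.~5]{MZ}, $d$ is a dense inductive nucleus. In the notation of \cite{BBM}, $\Max_dG$ is $\max L(G)_d$. For $g,h\in G^+$ and $M\in U(g)\cup U(h)\subseteq\Max_dG$, we put
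\[
(g:h)(M)=\inf\{m/n\mid m,n\ge1\text{ and }ng\le mh\text{ in }G/M\}\in[0,\infty].
\]
The next two lemmas are essentially known (cf.\ \cite{HdP,BM,Bha}). We include proofs of the forms that we use.

\begin{lemma}\label{lem:basic}
Let $G$ be an $\ell$-group, $X=\Max_dG$, and $g,h\in G^+$.
\begin{enumerate}
\item Each $M\in X$ is prime. Hence $U(g\wedge h)=U(g)\cap U(h)$ and $U(g\vee h)=U(g)\cup U(h)$, and the sets $U(g)$ form a basis.
\item $X$ is Hausdorff.
\item $(g:h)$ is continuous on $U(g)\cup U(h)$.
\item If $G$ has a weak unit, then each proper $d$-ideal is contained in a maximal one, and $X$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A maximal element of the frame of $d$-ideals is prime in that frame. It is then prime in $L(G)$ because $d$ preserves finite meets.

(2) For $M\ne N$, take $a\in M^+\setminus N$ and $b\in N^+\setminus M$. Then $U((b-a)^+)$ and $U((a-b)^+)$ are disjoint neighborhoods of $M$ and $N$.

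(3) If $(g:h)(M)>m/n$, then $U((ng-mh)^+)$ is a neighborhood of $M$ on which $(g:h)\ge m/n$. If $(g:h)(M)<m/n$, then $h\notin M$, and $U((mh-ng)^+)$ is a neighborhood of $M$ on which $(g:h)\le m/n$.

(4) A $d$-ideal is proper iff it omits the weak unit, and directed unions of $d$-ideals are $d$-ideals. So Zorn's lemma applies. Let $\{g_i\}\subseteq G^+$ be directed with $U(g_i)\ne X$ for all $i$. Then $\bigcup g_i^\pp$ is a proper $d$-ideal, and a maximal $d$-ideal containing it lies in no $U(g_i)$. Thus $X$ is compact.
\end{proof}

Let $u$ be a weak unit of $G$. For $g\in\gen u$, put $\hat g=(g^+:u)-(g^-:u)$. For each $M$, the map $g\mapsto\hat g(M)$ is induced by the H\"older homomorphism from the totally ordered group $\gen u/(M\cap\gen u)$ to $\R$. Therefore $g\mapsto\hat g$ is an $\ell$-homomorphism $\gen u\to C(\Max_dG)$ with $\hat u=1$. Since $U(g)=U(|g|\wedge u)$, every basic open set comes from an element of $\gen u$.

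\begin{lemma}\label{lem:arch}
Let $G$ be an archimedean $\ell$-group with a weak unit $u$.
\begin{enumerate}
\item If $g\ne0$, then $U(g)\ne\varnothing$.
\item If $g\in\gen u$, then $\coz\hat g$ is a dense subset of $U(g)$.
\item Each $U(g)$ is regular open.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\coz\hat g\subseteq U(g)$ for $g\in\gen u$. We first show that $0<k\le u$ implies $\hat k\ne0$. Choose $n$ with $nk\not\le u$. Since $(u-nk)^+$ is disjoint from $(nk-u)^+\neq0$, it lies in a proper $d$-ideal, and so in some $M\in\Max_dG$. Then $\hat k(M)\ge1/n$.

(1) Apply this to $k=|g|\wedge u$.

(2) If $U(h)$ meets $U(g)$, apply it to $k=|g|\wedge|h|\wedge u$ to get a point of $U(h)\cap\coz\hat g$.

(3) Suppose $U(h)\subseteq\cl U(g)$. For $k\in g^\perp$, the open set $U(|k|\wedge|h|)$ misses $U(g)$ and lies in its closure, so it is empty. By (1), $|k|\wedge|h|=0$. Thus $h\in g^\pp$, and hence $U(h)\subseteq U(g)$.
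\end{proof}

A compact Hausdorff space is \emph{regular Wallman} \cite{Ste} if it has a basis for the closed sets that consists of regular closed sets and is closed under finite unions and intersections. Taking the complements of the sets $U(g)$ gives:

\begin{corollary}\label{cor:wallman}
The maximal $d$-spectrum of an archimedean $\ell$-group with a weak unit is regular Wallman.
\end{corollary}

\begin{remark}\label{rem:yosida}
Let $X$ be compact Hausdorff. We call an $\ell$-subgroup $G$ of $C(X)$ \emph{separating} if it contains $1$ and separates points. Such a $G$ is archimedean with strong unit $1$. By the Stone--Weierstrass theorem, the rational multiples of its elements are uniformly dense in $C(X)$. It follows that for disjoint closed $C,D\subseteq X$, some $g\in G^+$ is $0$ on $C$ and $1$ on $D$. By Yosida's theorem, $x\mapsto\{g\mid g(x)=0\}$ is a homeomorphism from $X$ onto $\Max G$ (see, e.g., \cite[Sec.~1]{BHMW}).
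\end{remark}

\section{Realization by archimedean Riesz spaces}\label{sec:riesz}

Let $F$ be a Riesz space, not necessarily archimedean, and let $j$ be a dense inductive nucleus on $L(F)$. In this section we construct an archimedean Riesz space $E$ with $\Max_dE\cong\Max_jF$. We first write $F$ as a quotient of an archimedean Riesz space in such a way that $j$-ideals pull back to $d$-ideals. This creates unwanted maximal $d$-ideals, which we remove by iterating the construction. As in the last example of \cite{BBM}, they are removed by placing ever larger proper $d$-ideals above them.

\begin{lemma}\label{lem:power}
There are a set $\Lambda$, an ideal of subsets of $\Lambda$ called \emph{small} sets, and functions $\tilde f:\Lambda\to[-1,1]$ for $f\in F$, such that:
\begin{enumerate}
\item finite sets are small;
\item $f\in j\gen g$ iff $\{\lambda\mid\tilde f(\lambda)\ne0=\tilde g(\lambda)\}$ is small;
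\item $f\mapsto\tilde f$ induces a Riesz space embedding of $F$ into $\R^\Lambda$ modulo small sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of pairs $(P,T)$, where $P$ is a prime $j$-ideal and $T\subseteq F/P$ is finite. Call $\Delta\subseteq\Lambda$ small if for each $P$ there is a finite $T_0\subseteq F/P$ such that $(P,T)\notin\Delta$ whenever $T\supseteq T_0$. Since each $F/P$ is infinite, (1) holds.

Let $(P,T)\in\Lambda$. The convex hull of the strictly positive elements of $T$ misses $0$. By separation in the span of $T$, there is a linear functional $\theta_{P,T}$ on $F/P$ that is strictly positive on these elements. After scaling, $|\theta_{P,T}|\le1$ on $T$. Put $\tilde f(P,T)=\theta_{P,T}(f+P)$ if $T$ contains $f+P$ and $-f+P$, and $\tilde f(P,T)=0$ otherwise. For all sufficiently large $T$, the number $\tilde f(P,T)$ has the same sign as $f+P$. Therefore $f\mapsto\tilde f$ preserves sums, scalar multiples, and absolute values modulo small sets. Moreover, the set in (2) is small iff each prime $j$-ideal containing $g$ contains $f$.

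Suppose $f\notin j\gen g$. Since $j$ is inductive, Zorn's lemma gives a $j$-ideal that is maximal among those containing $g$ and omitting $f$. It is meet-irreducible in the frame of $j$-ideals, and hence prime. This proves (2). Taking $g=0$ gives the injectivity in (3).
\end{proof}

Let $L^0$ be the Riesz space of Lebesgue measurable real functions on $[0,1]$ modulo null sets. We view $\R^\Lambda$ as a subspace of the archimedean Riesz space $(L^0)^\Lambda$. Define
\[
N=\{a\in(L^0)^\Lambda\mid a_\lambda=0\text{ outside a small set}\},\qquad
B=\{\tilde f+a\mid f\in F,\ a\in N\}.
\]
By Lemma~\ref{lem:power}(3), $B$ is a Riesz subspace of $(L^0)^\Lambda$, and $q(\tilde f+a)=f$ defines an onto Riesz homomorphism $q:B\to F$ with kernel $N$. Let $B^*$ be the ideal of those $b\in B$ for which $|b|$ is bounded by a single real constant. Then
\begin{equation}\label{eq:sum}
B=B^*+N.
\end{equation}
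We write $a\prec b$ if, for each $\lambda$, $a_\lambda$ vanishes almost everywhere on the zero set of $b_\lambda$.

\begin{lemma}\label{lem:block}
Let $a,b\in B$.
\begin{enumerate}
\item If $a\prec b$, then $qa\in j\gen{qb}$.
\item If $qa\in j\gen{qb}$, then $a\prec|b|+c$ for some $c\in N^+$.
\item $B/B^*$ has no maximal ideals.
\item If $I$ is an ideal of $B$ with $I+B^*=B$, then $N\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Outside a small set, $a$ and $b$ agree with $\widetilde{qa}$ and $\widetilde{qb}$. Now apply Lemma~\ref{lem:power}(2).

(2) By the same lemma, there is a small set outside of which $a_\lambda$ and $b_\lambda$ are constants and $b_\lambda=0$ implies $a_\lambda=0$. Let $c$ be its characteristic function.

(3) A maximal ideal of a Riesz space is the kernel of a nonzero Riesz homomorphism to $\R$. So let $\theta:B\to\R$ be a Riesz homomorphism vanishing on $B^*$. Let $a\in N^+$, and let $e\in B^*$ be the characteristic function of a small set outside of which $a$ vanishes. Then $a^2\in N$ and $na\le a^2+n^2e$, so $n\theta(a)\le\theta(a^2)$ for all $n$. Thus $\theta$ vanishes on $N$, and $\theta=0$ by \eqref{eq:sum}.

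(4) It suffices to show that $a\in I$ whenever $a\ge1$ on a small set $\Delta$ and $a=0$ outside $\Delta$. For $p\in[0,1]$, define $w_p\in L^0$ by $w_p(s)=1/|s-p|$. Since $w_pa\in N\subseteq I+B^*$, there are $i_p\in I^+$ and a real $c_p\ge0$ with $w_pa\le i_p+c_p$. For $\lambda\in\Delta$, almost everywhere on the interval $|s-p|<1/(c_p+1)$ we have
\[
(i_p)_\lambda\ge(c_p+1)a_\lambda-c_p\ge a_\lambda.
\]
Finitely many of these intervals cover $[0,1]$, and $a$ is below the sum of the corresponding $i_p$. Hence $a\in I$.
\end{proof}

\begin{theorem}\label{thm:lifting}
For every Riesz space $F$ and every dense inductive nucleus $j$ on $L(F)$, there is an archimedean Riesz space $E$ such that $\Max_dE$ is homeomorphic to $\Max_jF$.
\end{theorem}

\begin{proof}
Put $F_0=F$ and $j_0=j$. Given $(F_n,j_n)$, let $\Lambda_n,N_n,B_n,B_n^*,q_n$ be as above. Let $F_{n+1}=B_n/B_n^*$, with quotient map $r_n$, and let $j_{n+1}$ be the identity nucleus. The Riesz space
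\[
E=\Big\{b\in\bigoplus_{n\ge0}B_n\ \Big|\ q_{n+1}b_{n+1}=r_nb_n\text{ for all }n\Big\}
\]
is archimedean because each $B_n$ is. Let $\pi_n:E\to B_n$ be the projections, $\rho=q_0\pi_0$, and $J=\ker\rho$. We first observe that
\begin{equation}\label{eq:onto}
\pi_0[E]=B_0,\qquad\pi_0[J]=N_0,\qquad\pi_n[J]=B_n\quad(n\ge1).
\end{equation}
Indeed, let $b_n\in B_n$. By \eqref{eq:sum}, there is $b_{n+1}\in B_{n+1}^*$ with $q_{n+1}b_{n+1}=r_nb_n$. If $n\ge1$, there is also $b_{n-1}\in N_{n-1}$ with $r_{n-1}b_{n-1}=q_nb_n$. Setting the other coordinates equal to $0$ gives an element of $E$, which lies in $J$ if $n\ge1$ or $b_0\in N_0$.

Next, for $a,b\in E$ we have
\begin{equation}\label{eq:polar}
a\in b^\pp\iff a_n\prec b_n\text{ for all }n.
\end{equation}
The implication from right to left is clear. For the other, let $\lambda\in\Lambda_n$ and let $Z$ be the zero set of $(b_n)_\lambda$. The characteristic function of $\{\lambda\}\times Z$ lies in $N_n\cap B_n^*$, so placing it in coordinate $n$ gives an element of $E$. This element is disjoint from $b$, and hence from $a$.

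By \eqref{eq:polar} and Lemma~\ref{lem:block}(1), the preimage of a $j_n$-ideal under the onto homomorphism $q_n\pi_n$ is a $d$-ideal. Conversely, let $M\supseteq J$ be a $d$-ideal. Suppose $b\in M$, $a\in E$, and $\rho a\in j\gen{\rho b}$. Since $a$ has finitely many nonzero coordinates, Lemma~\ref{lem:block}(2) and \eqref{eq:onto} give $c\in J^+$ with $a_0\prec|b_0|+c_0$ and $|a_n|\le c_n$ for all $n\ge1$. Then $a\in(|b|+c)^\pp\subseteq M$. Therefore $\rho[M]$ is a $j$-ideal. Consequently, $\rho^{-1}$ is an order isomorphism from the $j$-ideals of $F$ onto the $d$-ideals of $E$ containing $J$.

It remains to show that each $M\in\Max_dE$ contains $J$. Let $n\ge1$. If the ideal $q_n\pi_n[M]$ of $F_n$ were proper, then by Lemma~\ref{lem:block}(3) it would lie strictly below another proper ideal. The preimage of the latter would be a proper $d$-ideal strictly above $M$. Thus
\[
r_{n-1}\pi_{n-1}[M]=q_n\pi_n[M]=F_n,
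\]
and Lemma~\ref{lem:block}(4) gives $N_{n-1}\subseteq\pi_{n-1}[M]$. As this holds for all $n\geq1$, we get $N_0\subseteq\pi_0[M]$ and $\pi_n[M]=B_n$ for $n\ge1$. Now let $a\in J$. For each of the finitely many $n$ with $a_n\ne0$, choose $m^n\in M$ with $\pi_nm^n=a_n$. Then $|a|\le\sum|m^n|$, so $a\in M$.

Hence $\rho^{-1}:\Max_jF\to\Max_dE$ is a bijection. It carries $U(\rho b)$ onto $U(b)$ for each $b\in E$, so it is a homeomorphism.
\end{proof}

A Tychonoff space $X$ is \emph{realcompact} if for each $p\in\beta X\setminus X$ some $f\in C(X)^+$ tends to $\infty$ at $p$. All regular Lindel\"of spaces are realcompact, and in particular so are all compact Hausdorff spaces.

\begin{theorem}\label{thm:realcompact}
Every realcompact space and every locally compact Hausdorff space is the maximal $d$-spectrum of an archimedean Riesz space. In particular, a compact space is such a spectrum iff it is Hausdorff.
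\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lifting} and Lemma~\ref{lem:basic}(2), it suffices to write the given space $X$ as $\Max F$ for a Riesz space $F$. This is classical, and we recall the argument.

If $X$ is locally compact Hausdorff, let $F$ consist of the continuous functions with compact support. An ideal with no common zero is all of $F$, so the maximal ideals are the kernels of the evaluations.

If $X$ is realcompact, let $F=C(X)$, and let $\theta:F\to\R$ be a nonzero Riesz homomorphism. Since $n|f|\le f^2+n^2$, we have $\theta(1)\neq0$, and may assume $\theta(1)=1$. On bounded functions, $\theta$ is evaluation at some $p\in\beta X$. If $f\ge0$ tended to $\infty$ at $p$, then $\theta(f)\ge\theta(f\wedge n)=n$ for all $n$. Hence $p\in X$. From $0\le f-f\wedge n\le f^2/n$ we get $\theta(f)=f(p)$ for all $f\ge0$. So again the maximal ideals are the kernels of the evaluations.

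In both cases $U(f)$ corresponds to $\coz f$, and these sets form a basis of $X$.
\end{proof}

Taking $X=\Q$ shows that even the maximal $d$-spectrum of an archimedean Riesz space need not be locally compact, which was also left open for frames in \cite{BBM}. We close the section by showing that Theorem~\ref{thm:realcompact} fails for general Tychonoff spaces. We use the following factorization theorem: a continuous map from a dense subspace of a product of separable metrizable spaces to a separable metrizable space depends on only countably many coordinates (see \cite[Sec.~0.2]{Ark}).

\begin{example}\label{ex:tychonoff}
Let $X$ be the set of $x\in[0,1]^{\omega_2}$ such that $x_\xi=0$ for all sufficiently large $\xi$. We show that $X$ is not the maximal $d$-spectrum of any $\ell$-group. Suppose $X=\Max_dG$, and write $M_x$ for the ideal corresponding to $x$. Choose $u\in G^+\setminus M_0$, where $0$ is the zero sequence. There is $\eta<\omega_2$ such that $U(u)$ contains $X'=\{x\in X\mid x_\xi=0\text{ for all }\xi<\eta\}$. For $\alpha>\eta$, let $x^\alpha\in X'$ be the characteristic function of $[\eta,\alpha)$. Then
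\[
P=\{g\in G\mid g\in M_{x^\alpha}\text{ for all sufficiently large }\alpha\}
\]
is a $d$-ideal omitting $u$. Each $x\in X$ has a neighborhood $U(g)$ missing $x^\alpha$ for all large $\alpha$, so $P\not\subseteq M_x$. By Zorn's lemma, extend $P$ to a $d$-ideal that is maximal among those omitting $u$. This is not a maximal $d$-ideal, so there is a proper $d$-ideal $Q$ containing $P$ and $u$.

No $M_x$ is contained in $Q$, since otherwise $P\subseteq Q=M_x$. Choose $v_\alpha\in M_{x^\alpha}^+\setminus Q$, and let $h_\alpha$ be the restriction of $(v_\alpha:u)$ to $X'$. It depends on a countable set $J_\alpha$ of coordinates, and $h_\alpha(x^\alpha)=0$. For each $n$, the element $(v_\alpha-nu)^+$ is not in $Q$, and so not in $P$. Thus $h_\alpha(x^\beta)\ge n$ for arbitrarily large $\beta$. It follows that $h_\alpha(x^\beta)=\infty$ whenever $J_\alpha\subseteq\beta$.

By Fodor's lemma, applied to the ordinals of cofinality $\omega_1$, there is $\gamma>\eta$ such that $J_\alpha\cap\alpha\subseteq\gamma$ for arbitrarily large $\alpha$. Hence we can choose $\gamma<\alpha<\beta<\delta<\omega_2$ with $J_\alpha\subseteq\beta$ and $J_\beta\subseteq\gamma\cup[\beta,\delta)$. For $s,t\in[0,1]$, let $x(s,t)$ be $1$ on $[\eta,\alpha)$, $s$ on $[\alpha,\beta)$, $t$ on $[\beta,\delta)$, and $0$ elsewhere. Then $h_\alpha(x(s,t))=\varphi(s)$ and $h_\beta(x(s,t))=\psi(t)$, where $\varphi$ and $\psi$ are continuous, vanish at $0$, and are infinite at $1$. Let $s_0,t_0>0$ be the least points at which they are infinite. The function $(v_\alpha:v_\beta)$ is defined at $x(s_0,t_0)$. It is $0$ at $x(s,t_0)$ for $s<s_0$, and $\infty$ at $x(s_0,t)$ for $t<t_0$. This contradicts Lemma~\ref{lem:basic}(3).
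\end{example}

\section{Locally ordered algebras and weight $\aleph_1$}\label{sec:aleph1}

We now require a unit. In this section $X$ is a nonempty compact Hausdorff space. We isolate a condition on a separating $\ell$-subgroup of $C(X)$ which forces its maximal $d$-spectrum to be $X$. We then prove a version of Urysohn's lemma that preserves this condition.

\begin{definition}
A subgroup $G$ of $C(X)$ is \emph{locally ordered} if for all $g\in G$ and $x\in X$, either $g\ge0$ on a neighborhood of $x$ or $g\le0$ on a neighborhood of $x$.
\end{definition}

For $G=C(X)$, this is one of the characterizations of $F$-spaces in \cite{GH}.

\begin{proposition}\label{prop:local}
If $G$ is a locally ordered separating $\ell$-subgroup of $C(X)$, then $\Max_dG$ is homeomorphic to $X$.
\end{proposition}

\begin{proof}
Let $O_x$ be the ideal of those $g\in G$ that vanish near $x$. It is prime because $G$ is locally ordered. If $g\in O_x$, then by Remark~\ref{rem:yosida} there is $h\in g^\perp$ with $h(x)=1$, and every element of $g^\pp$ vanishes on $\coz h$. Thus $O_x$ is a proper $d$-ideal. Since the ideals containing it form a chain, it lies in a unique maximal $d$-ideal $M_x$.

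Every $M\in\Max_dG$ has this form. Otherwise there is $g_x\in O_x^+\setminus M$ for each $x$. By compactness, finitely many $g_x$ have meet $0$, which is impossible as $M$ is prime.

Let $V$ be an open neighborhood of $x$. Choose $h\in G$ that is $1$ near $x$ and $0$ near $X\setminus V$. Then $h\notin M_x$, while $h\in M_y$ for all $y\notin V$. Therefore $M_x\mapsto x$ is a well-defined continuous bijection from the compact space $\Max_dG$ to the Hausdorff space $X$, and hence a homeomorphism.
\end{proof}

Let $k$ be the field of real algebraic numbers. By an \emph{algebra} we mean a $k$-subalgebra $A$ of $C(X)$ containing $1$. For $p\in A[t]$, $y\in X$, and $s\in\R$, we write $p(y,s)$ for the result of evaluating the coefficients at $y$ and $t$ at $s$. For finite $\sigma\subseteq A[t]$, put
\[
V(\sigma,y)=\{s\in[-1,1]\mid p(y,s)\ge0\text{ for all }p\in\sigma\},\qquad
S(\sigma)=\{y\in X\mid V(\sigma,y)\ne\varnothing\}.
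\]
We need the Finiteness Theorem \cite[Thm.~2.7.2]{BCR}: a closed semialgebraic set over a real closed field is a finite union of finite intersections of sets $\{q\ge0\}$, where $q$ is a polynomial over that field.

\begin{lemma}\label{lem:prime}
Let $A$ be a locally ordered algebra and $\sigma,\tau\subseteq A[t]$ finite. If $S(\sigma)\cup S(\tau)$ is a neighborhood of $x$, then so is $S(\sigma)$ or $S(\tau)$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the lattice of subsets of $X$ generated by the sets $\{a\ge0\}$ with $a\in A$. If $a\le b$ near $x$, then $\{a\ge0\}\subseteq\{b\ge0\}$ near $x$. So the germs at $x$ of the generators form a chain, and hence so do the germs of all members of $\mathcal L$. It therefore suffices to show that $S(\sigma)\in\mathcal L$ for every finite $\sigma$.

Let $a_1,\dots,a_m$ list the coefficients of the polynomials in $\sigma$. Replace them by variables, and let $T\subseteq\R^m$ be the set of values of these variables for which the resulting inequalities have a common solution in $[-1,1]$. Then $T$ is definable without parameters, and it is closed because $[-1,1]$ is compact. By the Tarski--Seidenberg principle and the Finiteness Theorem over $k$, it is a finite union of finite intersections of sets $\{q\ge0\}$ with $q$ a polynomial over $k$. Thus $S(\sigma)=(a_1,\dots,a_m)^{-1}[T]\in\mathcal L$.
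\end{proof}

We will construct a function $f:X\to[-1,1]$ by imposing requirements of the form ``$p(f)\ge0$ on $P$'' one after another.

\begin{definition}
Let $\Gamma$ be a finite set of pairs $(P,p)$ with $P\subseteq X$ closed and $p\in A[t]$. For $x\in X$, put $\Gamma_x=\{p\mid(P,p)\in\Gamma\text{ for some }P\ni x\}$.
\begin{enumerate}
\item $\Gamma$ is \emph{admissible} if $S(\Gamma_x)$ is a neighborhood of $x$ and $V(\Gamma_x,y)$ is convex for all $x,y\in X$.
\item $\Gamma$ \emph{decides} $p$ if it contains pairs $(P,p)$ and $(Q,-p)$ with $\intr P\cup\intr Q=X$.
\end{enumerate}
\end{definition}

The use of derivatives in the next proof is borrowed from Thom's lemma (see \cite[Sec.~2.5]{BCR}).

\begin{lemma}\label{lem:decide}
Let $A$ be a locally ordered algebra and $p\in A[t]$. Every admissible $\Gamma$ is contained in an admissible set that decides $p$.
\end{lemma}

\begin{proof}
To decide $0$, add the pair $(X,0)$. By induction on the degree, we may thus assume that $\Gamma$ decides the derivative $p'$. Put
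\[
W_\pm=\{x\in X\mid S(\Gamma_x\cup\{\pm p\})\text{ is a neighborhood of }x\}.
\]
The sets occurring in $\Gamma$ are closed, so $\Gamma_y\subseteq\Gamma_x$ for all $y$ near $x$. It follows that $W_+$ and $W_-$ are open. Since $S(\Gamma_x)=S(\Gamma_x\cup\{p\})\cup S(\Gamma_x\cup\{-p\})$, they cover $X$ by Lemma~\ref{lem:prime}. By normality, there are closed $P\subseteq W_+$ and $Q\subseteq W_-$ whose interiors cover $X$. We show that $\Delta=\Gamma\cup\{(P,p),(Q,-p)\}$ is admissible.

Each $\Gamma_x$ contains $p'$ or $-p'$, so $p(y,\cdot)$ is monotone on the interval $V(\Gamma_x,y)$. Therefore $V(\Delta_x,y)$ is convex. If $x$ lies in exactly one of $P$ and $Q$, then $S(\Delta_x)$ is a neighborhood of $x$ by the definition of $W_\pm$. If $x\in P\cap Q$, then for all $y$ near $x$ the function $p(y,\cdot)$ takes both a nonnegative and a nonpositive value on the interval $V(\Gamma_x,y)$. It therefore has a zero there, and so $y\in S(\Delta_x)$.
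\end{proof}

\begin{proposition}\label{prop:urysohn}
Let $A$ be a countable locally ordered algebra.
\begin{enumerate}
\item For disjoint closed $C,D\subseteq X$, there is $f\in C(X)$ such that $f=1$ on $C$, $f=-1$ on $D$, and $A[f]$ is locally ordered.
\item For $a,b\in A$ with $|a|\le|b|$, there is $f\in C(X)$ such that $a=bf$ and $A[f]$ is locally ordered.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma^0$ be $\{(C,t-1),(D,-t-1)\}$ in case (1), and $\{(X,bt-a),(X,a-bt)\}$ in case (2). Both sets are admissible. Since $A[t]$ is countable, Lemma~\ref{lem:decide} gives admissible sets $\Gamma^0\subseteq\Gamma^1\subseteq\cdots$ such that each $p\in A[t]$ is decided by some $\Gamma^n$. For each $x$, the sets $V(\Gamma^n_x,x)$ are nonempty, compact, and decreasing. Let $f(x)$ be a point of their intersection.

If $(P,p)$ lies in some $\Gamma^n$, then the function $p(f):x\mapsto p(x,f(x))$ is nonnegative on $P$. Taking $n=0$ gives the required equations. Moreover, for all $p\in A[t]$ and $x\in X$, either $p(f)\ge0$ near $x$ or $p(f)\le0$ near $x$. Apply this to $p=t-r$ with $r\in\Q$. If $f(x)<r$, then $f\le r$ near $x$, and if $f(x)>r$, then $f\ge r$ near $x$. Hence $f$ is continuous, and $A[f]=\{p(f)\mid p\in A[t]\}$ is locally ordered.
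\end{proof}

A commutative ring is \emph{B\'ezout} if each of its finitely generated ring ideals is principal.

\begin{theorem}\label{thm:aleph1}
Let $X$ be a compact Hausdorff space of weight at most $\aleph_1$. Then $C(X)$ has a uniformly dense, locally ordered, unital subring $A$ that is a sublattice and a B\'ezout ring. In particular, $A$ is an archimedean $\ell$-group with a strong unit, and $\Max_dA$ is homeomorphic to $X$.
\end{theorem}

\begin{proof}
Call an algebra $A$ \emph{full} if it is closed under absolute values and $|a|\le|b|$ implies $a\in bA$ for all $a,b\in A$. If $A$ is locally ordered and $a\in A$, then $A[|a|]$ is locally ordered because $|a|$ locally agrees with $a$ or $-a$. Unions of chains of locally ordered algebras are locally ordered. So, by adjoining absolute values and the functions of Proposition~\ref{prop:urysohn}(2) one at a time, we can extend each countable locally ordered algebra to a countable full one that is still locally ordered.

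Choose pairs $(C_\alpha,D_\alpha)$, $\alpha<\omega_1$, of disjoint closed sets such that for all $x\ne y$ there is $\alpha$ with $x\in C_\alpha$ and $y\in D_\alpha$. Using Proposition~\ref{prop:urysohn}(1) and starting from $k$, recursively build a chain $(A_\alpha)_{\alpha<\omega_1}$ of countable full locally ordered algebras such that some element of $A_\alpha$ is $1$ on $C_\alpha$ and $-1$ on $D_\alpha$. The union $A$ is full, locally ordered, and separating. It is dense by Remark~\ref{rem:yosida}, and $\Max_dA\cong X$ by Proposition~\ref{prop:local}. Finally, for $a,b\in A$, fullness gives that $|a|+|b|$ lies in $aA+bA$ and divides both $a$ and $b$. Thus $A$ is B\'ezout.
\end{proof}

\section{Realization by $\ell$-groups in which every ideal is a $d$-ideal}\label{sec:martinez}

The $\ell$-groups satisfying $g^\pp=\gen g$ for all $g$ form the class (M) of \cite{BHMW}. These are the $\ell$-groups whose $d$-nucleus is the identity. In this section we show that they realize all compact metrizable spaces, and under suitable set-theoretic assumptions many more. The idea is to compose the coordinate functions of $X$ with generic Cantor-type functions.

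Recall that $\covM$ is the least number of meager sets covering $\R$. No nonempty Polish space is covered by fewer meager sets. We have $\aleph_1\le\covM\le\cont$, and Martin's Axiom implies $\covM=\cont$.

\begin{lemma}\label{lem:generic}
Let $Y$ be a nonempty Polish space and $\kappa<\covM$ an infinite cardinal. For each nonempty finite $J\subseteq\kappa$, let $R_J\subseteq Y^J$ be comeager. Then there is $(y_\alpha)_{\alpha<\kappa}$ such that $(y_\alpha)_{\alpha\in J}\in R_J$ for all $J$.
\end{lemma}

\begin{proof}
Choose the $y_\alpha$ recursively so that, for every $J$, the section of $R_J$ determined by the points already chosen is comeager in the product of the remaining factors. By the Kuratowski--Ulam theorem \cite[Thm.~8.41]{Kec}, comeagerly many sections of a comeager set are comeager. So at each step, each of the $\kappa$ sets $J$ excludes only a meager set of choices.
\end{proof}

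\begin{definition}
A \emph{staircase} is a nondecreasing, locally constant, rational-valued function $c$, defined on a finite union of closed subintervals of $[0,1]$ with rational endpoints, such that $c(0)=0$ and $c(1)=1$. For $s\in[0,1]$, let $c[s]$ be the closed interval from $\max\{c(s')\mid s'\le s\}$ to $\min\{c(s')\mid s'\ge s\}$.
\end{definition}

There are countably many staircases, and each $c$ gives rise to finitely many intervals $c[s]$. If $r\in c[s]$ is rational, then $c$ extends to a staircase that equals $r$ on a neighborhood of $s$ in $[0,1]$. Indeed, if $s$ is in the domain of $c$, we slightly enlarge its component. Otherwise we add a small interval around $s$ with value $r$.

\begin{theorem}\label{thm:martinez}
Let $X$ be a compact Hausdorff space of weight less than $\covM$. Then $C(X)$ has a separating $\ell$-subgroup $G$ in which every ideal is a $d$-ideal. In particular, $\Max_dG=\Max G$ is homeomorphic to $X$.
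\end{theorem}

\begin{proof}
Choose an infinite $\kappa<\covM$ and continuous maps $f_\alpha:X\to[0,1]$, $\alpha<\kappa$, such that for all $x\ne y$ there is $\alpha$ with $f_\alpha(x)=0$ and $f_\alpha(y)=1$.

Let $J\subseteq\kappa$ be finite and nonempty, and let $\sigma,\tau:\R^J\to\R$ be given by $\ell$-group terms with the constant $1$. For a tuple $c=(c_\alpha)_{\alpha\in J}$ of staircases, put
\[
Z_c=\bigcup_{x\in X}\ \prod_{\alpha\in J}c_\alpha[f_\alpha(x)].
\]
We say that $c$ \emph{settles} $(\sigma,\tau)$ if one of the following holds.
\begin{enumerate}[(a)]
\item There is $n$ such that $|\tau|\le n|\sigma|$ on $Z_c$.
\item There are $x\in X$ and $z\in\Q^J$ such that $\sigma(z)=0\ne\tau(z)$ and each $c_\alpha$ equals $z_\alpha$ near $f_\alpha(x)$.
\end{enumerate}
Every $c$ has a coordinatewise extension that settles $(\sigma,\tau)$. To see this, note that $Z_c$ is a finite union of compact rational boxes. It is therefore a finite union of polytopes with rational vertices, on each of which $|\sigma|$ and $|\tau|$ are affine. If some vertex $z$ satisfies $\sigma(z)=0\ne\tau(z)$, choose $x$ with $z\in\prod c_\alpha[f_\alpha(x)]$ and extend $c$ so that (b) holds. Otherwise there is $n$ such that $|\tau|\le n|\sigma|$ at all vertices, and (a) holds.

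Let $Y$ be the set of sequences $c^0\subseteq c^1\subseteq\cdots$ of staircases. It is closed in a countable power of a countable discrete space, and hence Polish. By the previous paragraph, those $(y_\alpha)\in Y^J$ whose $n$th terms settle $(\sigma,\tau)$ for some $n$ form a dense open set. Likewise, for each rational $r\in[0,1]$, the sequences in which some staircase takes the value $r$ form a dense open subset of $Y$. There are only countably many terms for each $J$. So Lemma~\ref{lem:generic} gives sequences $y_\alpha=(c^n_\alpha)_n$, $\alpha<\kappa$, meeting all these requirements.

Extend $\bigcup_nc^n_\alpha$ to a nondecreasing function $\varphi_\alpha:[0,1]\to[0,1]$. Its range is dense, so it is continuous. Put $g_\alpha=\varphi_\alpha\circ f_\alpha$, and let $G$ be the $\ell$-subgroup of $C(X)$ generated by $1$ and the $g_\alpha$. Since each $\varphi_\alpha$ fixes $0$ and $1$, $G$ is separating.

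Let $a,b\in G$ with $b\in a^\pp$. Write $a=\sigma\circ g$ and $b=\tau\circ g$, where $g=(g_\alpha)_{\alpha\in J}$ for some finite $J$. Choose $n$ such that $c=(c^n_\alpha)_{\alpha\in J}$ settles $(\sigma,\tau)$. If (b) held, then $g$ would equal $z$ on a neighborhood $V$ of $x$. An element of $G$ that is $1$ at $x$ and $0$ outside $V$ would then be disjoint from $a$ but not from $b$, a contradiction. So (a) holds. Since $g[X]\subseteq Z_c$, we get $b\in\gen a$. Thus every ideal of $G$ is a $d$-ideal, and the last assertion follows from Remark~\ref{rem:yosida}.
\end{proof}

\begin{remark}
In \cite[Question~5.5]{BHMW} it is asked what membership in (M), or in the larger classes (Y) and (CR), implies about the Yosida space $\Max G$ of an archimedean $\ell$-group with a strong unit. By Theorem~\ref{thm:martinez}, no compact metrizable space is excluded. On the other hand, by Theorem~\ref{thm:threshold} below, some compact Hausdorff space is not the Yosida space of any member of (M).
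\end{remark}

\section{Obstructions in the presence of a unit}\label{sec:obstructions}

By Theorem~\ref{thm:realcompact}, every compact Hausdorff space can be realized if no unit is required. We now show that a unit imposes two kinds of restrictions. The first is due to real scalars and already excludes $[0,1]$. The second applies to all archimedean $\ell$-groups, and shows that the bounds on the weight in the previous two sections cannot be dropped.

\begin{theorem}\label{thm:riesz}
Let $X$ be a compact Hausdorff space with no family of $\cont$ pairwise disjoint nonempty open sets. Then $X$ is the maximal $d$-spectrum of an archimedean Riesz space with a weak unit iff $X$ is a Stone space.
\end{theorem}

\begin{proof}
If $X$ is a Stone space, apply Proposition~\ref{prop:local} to the Riesz space of locally constant functions.

Conversely, let $X=\Max_dE$, and let $M,N\in X$ be distinct. The union of the ideals $(a+b)^\pp$ with $a\in M^+$ and $b\in N^+$ is a $d$-ideal containing $M$ and $N$, so it is $E$. Hence some such $a+b$ is a weak unit, and then $a\notin N$ and $b\notin M$. For real $r>0$, put $c_r=a-rb$. If $r\ne s$, then $a+b$ is a linear combination of $c_r$ and $c_s$, so $c_r^\perp\cap c_s^\perp=0$. If each $c_r^\perp$ contained some $e_r>0$, then the sets $U(e_r)$ would be pairwise disjoint, and nonempty by Lemma~\ref{lem:arch}(1). Therefore some $|c_r|$ is a weak unit. Then $U(c_r^-)$ and $U(c_r^+)$ partition $X$ into clopen sets containing $M$ and $N$, respectively. Thus $X$ is a Stone space.
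\end{proof}

\begin{example}\label{ex:main}
Let $K$ be the closed subspace of $[0,1]^{\omega_2}$ consisting of the points with at most two nonzero coordinates, and let $e_\alpha$ be the $\alpha$th unit vector. For $\alpha\ne\beta$ and irrational $s,t\in(0,1)$, put
\[
z=se_\alpha+te_\beta,\qquad z_n=z+\tfrac{1-s}{n}e_\alpha,\qquad z_n'=z+\tfrac{1-t}{n}e_\beta\qquad(n\ge1).
\]
We call the compact set consisting of $z$ and all $z_n,z'_n$ a \emph{corner} with \emph{vertex} $z$. Let $\mathcal C$ be the set of all corners and all singletons of $K$. Let $T=\mathcal C\times\omega_1$, and let $T\cup\{\infty\}$ be the one-point compactification of the discrete space $T$. For $\tau=(C,\xi)\in T$, put $X_\tau=C\times\{\tau\}$, and let
\[
X=(K\times\{\infty\})\cup\bigcup_{\tau\in T}X_\tau.
\]
This is a closed subspace of $K\times(T\cup\{\infty\})$ in which each $X_\tau$ is clopen. So $X$ is a compact Hausdorff space of weight $|T|=\max\{\aleph_2,\cont\}$. For $x\in K$ and $\xi<\omega_1$, the point $x^\xi=(x,(\{x\},\xi))$ is isolated, and each neighborhood of $(x,\infty)$ contains $x^\xi$ for all but finitely many $\xi$.
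\end{example}

We will show that $X$ satisfies the necessary condition of Corollary~\ref{cor:wallman}, and yet cannot be realized with a unit.

\begin{claim}\label{claim:wallman}
$X$ is regular Wallman.
\end{claim}

\begin{proof}
Consider the clopen subsets of $X$ together with the half-spaces $\{(x,\tau)\mid x_\alpha\le r\}$ and $\{(x,\tau)\mid x_\alpha\ge r\}$, where $r\in(0,1)$ is rational. Given two distinct points, one of these sets is a neighborhood of the first and misses the second. By compactness, the lattice they generate is a basis for the closed sets.

Finite unions of regular closed sets are regular closed. So it suffices to consider an intersection $R$ of a clopen set and finitely many half-spaces. If $(x,\infty)\in R$, then $R$ contains all but finitely many of the isolated points $x^\xi$, and hence $(x,\infty)\in\cl\intr R$. Every other nonisolated point of $R$ has the form $(z,\tau)$ with $z$ the vertex of a corner. No coordinate of $z$ is a rational in $(0,1)$, so $(z,\tau)\in\intr R$.
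\end{proof}

The choice of two coordinates in the next proof is the classical free set argument of Sierpi\'nski and Kuratowski.

\begin{claim}\label{claim:corner}
If $H$ is a separating $\ell$-subgroup of $C(K)$, then there are $h\in H$ and a corner such that $h(z_n)>0>h(z_n')$ for all $n$.
\end{claim}

\begin{proof}
For each $\alpha<\omega_2$, choose a rational multiple $f_\alpha$ of an element of $H$ with $|f_\alpha(x)-x_\alpha|<1/4$ for all $x\in K$. By the Stone--Weierstrass theorem, $f_\alpha$ depends only on a countable set $J_\alpha$ of coordinates. Choose $\beta\in\omega_2\setminus\omega_1$ outside $\bigcup_{\alpha<\omega_1}J_\alpha$, and then $\alpha\in\omega_1\setminus J_\beta$. Then
\[
f_\alpha(se_\alpha+te_\beta)=\varphi(s),\qquad f_\beta(se_\alpha+te_\beta)=\psi(t)
\]
for some continuous $\varphi,\psi:[0,1]\to\R$. Choose $r\in(1/4,3/4)$ that is not a value of $\varphi$ or $\psi$ at a rational point. Let $s$ and $t$ be the largest points with $\varphi(s)=r=\psi(t)$. They are irrational, $\varphi>r$ on $(s,1]$, and $\psi>r$ on $(t,1]$. Take the corner with vertex $se_\alpha+te_\beta$, and let $h$ be a positive integer multiple of $f_\alpha-f_\beta$ that lies in $H$.
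\end{proof}

In particular, $C(K)$ has no locally ordered separating $\ell$-subgroup. Thus the first assertion of Theorem~\ref{thm:aleph1} fails at weight $\aleph_2$ in ZFC.

\begin{claim}\label{claim:not}
$X$ is not the maximal $d$-spectrum of an archimedean $\ell$-group with a weak unit.
\end{claim}

\begin{proof}
Let $f\in C(X)$ and $n\ge1$. The set $\{(x,\tau)\in X\mid|f(x,\tau)-f(x,\infty)|\ge1/n\}$ is compact and misses $K\times\{\infty\}$, so it meets only finitely many $X_\tau$. Therefore
\begin{equation}\label{eq:copies}
\text{for all but countably many $\tau$,}\quad f(x,\tau)=f(x,\infty)\text{ for all }(x,\tau)\in X_\tau.
\end{equation}

Suppose $X=\Max_dG$, where $G$ is archimedean with weak unit $u$. The functions $x\mapsto\hat g(x,\infty)$ with $g\in\gen u$ form an $\ell$-subgroup $H$ of $C(K)$ containing $1$. We show that $H$ separates points. For $x\ne y$ in $K$, choose $g\in\gen u$ such that $U(g)$ contains $(x,\infty)$ but not $(y,\infty)$. Then $\hat g(y,\infty)=0$. All but finitely many of the isolated points $x^\xi$ lie in $U(g)$, and hence in $\coz\hat g$ by Lemma~\ref{lem:arch}(2). So $\hat g(x,\infty)\ne0$ by \eqref{eq:copies}.

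By Claim~\ref{claim:corner} and \eqref{eq:copies}, there are $g\in\gen u$, a corner $C$, and $\tau=(C,\xi)$ such that $\hat g(z_n,\tau)>0>\hat g(z_n',\tau)$ for all $n$. Thus $(z_n,\tau)\in U(g^+)$ and $(z'_n,\tau)\in U(g^-)$. It follows that the open set $X_\tau$ lies in $\cl U(g)$, so $(z,\tau)\in U(g)$ by Lemma~\ref{lem:arch}(3). But $U(g)$ is the union of the disjoint open sets $U(g^+)$ and $U(g^-)$, and $(z,\tau)$ is in the closure of both. This is a contradiction.
\end{proof}

Combining Theorems~\ref{thm:aleph1} and~\ref{thm:martinez} with Claims~\ref{claim:wallman} and~\ref{claim:not}, we arrive at:

\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item Every compact Hausdorff space of weight less than $\max\{\aleph_2,\covM\}$ is the maximal $d$-spectrum of an archimedean $\ell$-group with a strong unit.
\item There is a regular Wallman space of weight $\max\{\aleph_2,\cont\}$ that is not the maximal $d$-spectrum of any archimedean $\ell$-group with a weak unit.
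\end{enumerate}
\end{theorem}

The two cardinals coincide if $\cont\le\aleph_2$ or if Martin's Axiom holds.

\begin{corollary}
If ZFC is consistent, then the following statement is independent of ZFC: every compact Hausdorff space of weight $\aleph_2$ is the maximal $d$-spectrum of an archimedean $\ell$-group with a weak unit.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:threshold}, the statement is false if $\cont\le\aleph_2$, and true if Martin's Axiom holds and $\cont>\aleph_2$.
\end{proof}

For separable spaces we use two results from the literature. Steiner \cite{Ste} proved that a regular Wallman space is a Wallman-type compactification of each of its dense subspaces. Ul'yanov \cite{Uly} proved that if $2^\kappa\ge\aleph_2$, then the discrete space of cardinality $\kappa$ has a Hausdorff compactification that is not of Wallman type.

\begin{corollary}
The following are equivalent.
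\begin{enumerate}
\item The Continuum Hypothesis holds.
\item Every separable compact Hausdorff space is the maximal $d$-spectrum of an archimedean $\ell$-group with a weak unit.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)$\Rightarrow$(2) A separable regular space has weight at most $\cont$, so Theorem~\ref{thm:aleph1} applies.

(2)$\Rightarrow$(1) If $\cont\ge\aleph_2$, then by the two results just quoted some Hausdorff compactification of $\mathbb N$ is not regular Wallman. By Corollary~\ref{cor:wallman}, (2) fails.
\end{proof}

Our results leave the following questions open.
\begin{itemize}
\item What is the least weight of a compact Hausdorff space that is not realized by an archimedean $\ell$-group with a weak unit? It lies between the two cardinals of Theorem~\ref{thm:threshold}. Can it be smaller than $\max\{\aleph_2,\cont\}$?
\item Is there a topological characterization of the spaces realized by archimedean Riesz spaces with a weak unit, without the cellularity assumption of Theorem~\ref{thm:riesz}?
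\item The space of Example~\ref{ex:tychonoff} has weight $\aleph_2$. Is every Tychonoff space of weight $\aleph_1$ the maximal $d$-spectrum of an archimedean $\ell$-group?
\end{itemize}

\end{document}
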